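# Ghost projections come from expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a metric space of bounded geometry. We prove that the Roe algebra of X, or its quasi-local algebra, contains a non-compact ghost projection if and only if X contains expanders. The same condition is necessary and sufficient for ∏Mₙ to embed into the uniform quasi-local algebra. Ozawa expected this embedding to exist whenever property A fails. We show that failure of property A instead characterises embeddability of the cone over ∏Mₙ. As an application, we determine the graphs on which limit operators detect every isolated part of the essential spectrum of every Schrödinger operator.

## 1. Introduction

### Definitions

Throughout, X is an infinite metric space with N(R) := supₓ |B(x,R)| < ∞ for every R, and 𝓗 is a nonzero separable Hilbert space. We write 𝒩_R(A) for the closed R-neighbourhood of A, and 1_A for the projection of ℓ²(X;𝓗) onto ℓ²(A;𝓗).

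Sets A and B are *R-separated* if d(a,b) > R for all a ∈ A and b ∈ B. Put

$$q_R(T)=\sup\{\|1_AT1_B\| : A,B \text{ are } R\text{-separated}\}.$$

An operator T has *propagation at most R* if q_R(T) = 0. It is *quasi-local* if q_R(T) → 0 as R → ∞. It is *locally compact* if 1_F T and T1_F are compact for all finite F.

The *quasi-local algebra* C\*_ql(X;𝓗) consists of the locally compact quasi-local operators. It contains the *Roe algebra* C\*(X;𝓗), the closure of the locally compact operators of finite propagation. For 𝓗 = ℂ we write C\*_ql(X) and C\*_u(X); the latter is the *uniform Roe algebra*.

An operator T is a *ghost* if ‖1ₓT1_y‖ → 0 as (x,y) → ∞. A projection P is a ghost exactly when ‖1ₓP‖ → 0.

A finite set V ⊂ X is an *(R,h)-expander* if

$$|\partial_VA|\ge h|A|\quad\text{for all }A\subset V\text{ with }|A|\le |V|/2,\qquad \partial_VA:=(\mathcal N_R(A)\cap V)\setminus A .$$

As in [O], X *contains expanders* if, for some R,h > 0, it contains pairwise disjoint (R,h)-expanders whose sizes tend to infinity. The associated graphs need not be coarsely embedded in X.

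Spaces that coarsely embed into Hilbert space contain no expanders. The converse is false [AT].

### Previous results

**Ghost projections.** Expanders give non-compact ghost projections, which underlie the classical counterexamples to the coarse Baum–Connes conjecture [HLS]. Roe and Willett [RW] proved that non-compact ghost *operators* exist in C\*_u(X) exactly when X fails Yu's property A. They also showed, using K-theory, that this is not the right condition for *projections*. The strongest results on projections that I know of are these.

- Li, Špakula and Zhang [LŠZ] characterised block-diagonal ghost projections with rank-one blocks, in terms of measured asymptotic expanders.
- Braga, Farah and Vignati [BFV] gave an analytic criterion for blocks of arbitrary finite rank. They left a geometric characterisation open (see the discussion after their Theorem 1.4).
- Li, Zhang and Zhu [LZZ, Theorem B] reduced blocks of *uniformly bounded* rank to rank one, partially answering [BFV, Question 6.1].
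- By [CE, Theorem 5.4], quasi-local ghost projections are compact if X is a coarse disjoint union of finite spaces and coarsely embeds into Hilbert space.

**Matrix algebras.** Answering a question of [BBFVW], Ozawa [O] proved that ∏ₙMₙ embeds into no uniform Roe algebra, but embeds into C\*_ql(X) if X contains expanders. He expected that it embeds, and hence that C\*_u(X) ≠ C\*_ql(X), whenever X fails property A. Fu, Li and Zhang [FLZ] recently proved the second assertion.

### New results

**Theorem A.** *The following are equivalent.*

1. *X contains expanders.*
2. *C\*_u(X) contains a non-compact ghost projection.*
3. *C\*_ql(X;𝓗) contains a non-compact ghost projection.*
4. *There are R and nonzero projections Pₙ on ℓ²(X;𝓗) with q_R(Pₙ) ≤ 1/6 and supₓ‖1ₓPₙ‖ → 0.*
5. *∏ₙMₙ embeds into C\*_ql(X) as a C\*-subalgebra.*

What is new is that each of (2)–(5) implies (1). No block structure or rank bound is assumed, and the embedding in (5) need not be normal.

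The projection produced from (1) has rank-one blocks. So one obtains the same class of spaces by excluding all non-compact ghost projections, only the block-diagonal ones, or only those with rank-one blocks. Also, the coarsely embeddable space without property A from [AGS] fails (5), contrary to Ozawa's expectation.

Next we remove the rank bound from the subprojection theorem of [LZZ].

**Theorem B.** *Let Pₙ be nonzero projections on ℓ²(X;𝓗) with supₙ q_R(Pₙ) → 0 as R → ∞. Then there are rank-one projections Qₙ ≤ Pₙ with supₙ q_R(Qₙ) → 0.*

On a coarse disjoint union of finite spaces, quasi-local projections with rank-one blocks belong to the Roe algebra ([LŠZ]; see [LZZ, Theorem A]). Hence every block-diagonal quasi-local projection with nonzero blocks dominates a projection in the Roe algebra with rank-one blocks.

The third theorem gives a correct form of Ozawa's expectation and strengthens [FLZ, Theorem A].

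**Theorem C.** *The following are equivalent.*

- (a) *X does not have property A.*
- (b) *C₀((0,1]) ⊗ ∏ₙMₙ embeds into C\*_ql(X).*
- (c) *C\*_ql(X) does not embed into the uniform Roe algebra of any metric space of bounded geometry.*

Section 6 contains the application to Schrödinger operators.

### Method

Golénia and Truc [GT] compute essential spectra on sparse graphs by cutting a Weyl sequence into mutually distant pieces. Such pieces can be multiplied by independent phases without the operator noticing.

In [GT] the separated pieces are part of the hypothesis. Here the absence of expanders supplies them, and independent signs decouple them. Cutting now causes an error that is not small. For a projection, however, this error can be repaired by enlarging the support by a bounded factor. Comparing with a support of minimal size gives the theorem.

## 2. Heavy sets and robust sets

Fix R > 0 and a projection P with q_R(P) ≤ 1/6. Write N = N(R) and Y⁺ = 𝒩_R(Y), so that |Y⁺| ≤ N|Y|. For finite Y put

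$$\lambda(Y)=\|1_YP\|^2=\|1_YP1_Y\|=\|P1_YP\|.$$

Call Y *heavy* if λ(Y) > 1/4. Heavy sets exist whenever P ≠ 0.

**Lemma 1.**

- (i) *λ(Y ∪ Z) ≤ λ(Y) + λ(Z).*
- (ii) *If Y is the union of pairwise R-separated sets C₁,…,C_l, then λ(Y) ≤ maxᵢ λ(Cᵢ) + 1/3.*
- (iii) *If Y is heavy, then λ(Y⁺) ≥ 8/9.*

*Proof.* (i) We have $P1_{Y\cup Z}P\le P1_YP+P1_ZP$.

(ii) Let T = 1_Y P1_Y. For any choice of signs, write u = Σ ±1_{Cᵢ} = 1_A − 1_B, with A and B R-separated. Then

$$T-uTu=2(1_AP1_B+1_BP1_A)$$

has norm at most 1/3. The average of uTu over all signs is Σ 1_{Cᵢ}P1_{Cᵢ}, whose norm is maxᵢ λ(Cᵢ).

(iii) Choose a unit vector v supported in Y with ‖Pv‖ > 1/2, and let ξ = Pv/‖Pv‖. Then ‖1_{X∖Y⁺}ξ‖ ≤ 1/3. Since Pξ = ξ, we get λ(Y⁺) ≥ ‖1_{Y⁺}ξ‖² ≥ 8/9. ∎

The *R-components* of a set are its components in the graph joining points at distance at most R. For real m > 0, call a finite set W *m-robust* if, whenever |Z| < m, the set W∖Z has an R-component with at least m points.

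**Lemma 2.** *If Y is heavy and no subset of Y⁺ with fewer than m points is heavy, then Y⁺ is m-robust.*

*Proof.* Otherwise there is Z ⊂ Y⁺ such that Z and all R-components of Y⁺∖Z have fewer than m points. None of these sets is heavy. Lemma 1 gives

$$\tfrac89\le\lambda(Y^+)\le\tfrac14+\left(\tfrac14+\tfrac13\right)=\tfrac56,$$

which is false. ∎

The next lemma is a standard separator argument; compare [Hu].

**Lemma 3.** *An m-robust set W with |W| ≤ Cm contains an (R,h)-expander with at least m points, where h = 1/(C(1+log₂C)). If, for fixed R and C, such sets exist for arbitrarily large m, then X contains expanders.*

*Proof.* Suppose that W contains no such expander. Start with the single piece W. While some piece V has |V| ≥ m, choose A ⊂ V with |A| ≤ |V|/2 and |∂_V A| < h|A|. Delete ∂_V A, replace V by A and V∖(A ∪ ∂_V A), and charge h to each point of A.

The process ends with pairwise R-separated pieces of size less than m. Whenever a point is charged, its piece has size at least m and is then at least halved. So each point is charged at most 1+log₂C times. The number of deleted points is therefore less than h(1+log₂C)Cm = m. This contradicts robustness.

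For the last assertion, let F be finite and m ≥ 2|F|. Then W∖F is (m/2)-robust and has at most 2C(m/2) points. So arbitrarily large expanders with fixed constants exist outside any finite set, and we can choose them disjoint. ∎

**Proposition 4.** *Let P ≠ 0 and η = supₓ‖1ₓP‖². For some m > 1/(4η) there is an m-robust set with at most Nm points. In particular, X contains an (R,h)-expander with more than 1/(4η) points, where h = 1/(N(1+log₂N)).*

*Proof.* Let Y be a heavy set of least cardinality m. Lemma 1(i) gives mη > 1/4. By Lemma 2, Y⁺ is m-robust. Now apply Lemma 3. ∎

## 3. Proof of Theorem A

**(1) ⇒ (2) ⇒ (3).** This is classical. Let Vₙ be disjoint (R,h)-expanders with |Vₙ| → ∞. Let Δₙ be the Laplacian of the graph on Vₙ joining distinct points at distance at most R.

By Cheeger's inequality, ker Δₙ consists of the constants and all other eigenvalues are at least h²/(2N(R)). Continuous functional calculus shows that the direct sum of the projections onto the constants lies in C\*_u(X). It is a non-compact ghost. Tensoring with a rank-one projection on 𝓗 gives (2) ⇒ (3).

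**(3) ⇒ (1).** Let P be as in (3), and choose R with q_R(P) ≤ 1/6. We use the notation of Section 2.

Given M ≥ 1, choose a finite set F₀ such that λ({x}) ≤ 1/(4M) for x ∉ F₀. Put F_{j+1} = F_j⁺. Let m_j be the least size of a heavy set disjoint from F_j.

Such a set exists. Indeed, 1_{F_j}P is compact and P has infinite rank, so some unit vector ξ ∈ ran P has ‖1_{F_j}ξ‖² < 1/2. By Lemma 1(i), m_j > M.

For j ≥ 1, let Y_j be a heavy set of size m_j disjoint from F_j. Then Y_j⁺ is disjoint from F_{j−1}.

We claim that m_j ≤ 2Nm_{j−1} for some j ≥ 1. Suppose not. Then m_j ≥ (2N)^j, whereas |F_j| ≤ N^j|F₀|. So we can fix j ≥ 1 with m_{j−1} > |F_{j+1}|. Now:

- Y_j⁺ ∩ F_{j+1} misses F_{j−1} and has fewer than m_{j−1} points;
- Y_j⁺ ∖ F_{j+1} misses F_{j+1} and has at most Nm_j < m_{j+1} points.

Neither set is heavy, so λ(Y_j⁺) ≤ 1/2. This contradicts Lemma 1(iii) and proves the claim.

For j as in the claim, Lemma 2 shows that Y_j⁺ is m_{j−1}-robust. It has at most 2N²m_{j−1} points, and m_{j−1} > M. Since M is arbitrary, Lemma 3 gives (1).

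**(4) ⇒ (1).** Apply Proposition 4 to each Pₙ, and then Lemma 3.

**(1) ⇒ (5).** This is [O, Theorem B].

For the remaining implication we need a uniformity lemma. Related statements appear in [BBFVW]. We use Phillips's lemma: if μᵢ ∈ (ℓ^∞)\* tend weak\* to zero, then Σ_j |μᵢ(e_j)| → 0, where the e_j are the coordinate vectors.

**Lemma 5.** *Let θ: ∏ₙMₙ → B(ℓ²X) be bounded and linear. Let p₁ ≥ p₂ ≥ … be seminorms on B(ℓ²X), dominated by the operator norm, such that pᵢ(θ(a)) → 0 for every a. Then*

$$\sup\{p_i(\theta(a)) : n\ge1,\ a\in M_n,\ \|a\|\le1\}\longrightarrow0 .$$

*Proof.* For each fixed n the convergence is uniform on the unit ball of Mₙ. So if the conclusion fails, there are ε > 0, indices n₁ < n₂ < … and contractions aᵢ ∈ M_{nᵢ} with pᵢ(θ(aᵢ)) > ε.

By Hahn–Banach, choose linear functionals ωᵢ with |ωᵢ| ≤ pᵢ and |ωᵢ(θ(aᵢ))| > ε. The functionals μᵢ(t) = ωᵢ(θ(⊕_j t_j a_j)) on ℓ^∞ tend weak\* to zero, but |μᵢ(eᵢ)| > ε. This contradicts Phillips's lemma. ∎

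**(5) ⇒ (4).** Let π be an embedding. Put Pₙ = π(e₁₁), where the e_{ij} are the matrix units of Mₙ.

Given ε > 0, Lemma 5 provides R such that q_R(π(a)) ≤ ε for every contraction a in every Mₙ. Taking ε = 1/6 gives the first requirement of (4).

For general ε, let n > N(R) and x ∈ X. By counting dimensions, there is a unit vector c ∈ ℂⁿ such that, for a = Σ_j c_j e_{j1}, the vector π(a)δₓ vanishes on B(x,R). Since a\*a = e₁₁,

$$\|P_n\delta_x\|=\|\pi(a)\delta_x\|\le q_R(\pi(a))\le\varepsilon .$$

So supₓ‖1ₓPₙ‖ → 0. Tensoring with a rank-one projection on 𝓗 gives (4). Theorem A is proved. ∎

## 4. Proof of Theorem B

Choose R with q_R(Pₙ) ≤ 1/6 for all n. Fix P = Pₙ and δ = 1/(n+8), and use the notation of Section 2. Let m be the least size of a heavy set. Put

$$\kappa=\frac1{2Nm},\qquad \Lambda=\sup_{Y\text{ finite}}\big(\lambda(Y)-\kappa|Y|\big).$$

Lemma 1(iii) gives Λ ≥ 8/9 − 1/2 > 1/4 + δ. Choose a finite set Y and a unit vector ξ ∈ ran P with

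$$\|1_Y\xi\|^2\ge\Lambda+\kappa|Y|-\delta. \tag{4.1}$$

Then Y is heavy, so κ|Y| ≥ 1/(2N). Let Qₙ be the projection onto ℂξ. We claim that, for all S > 0 and all integers j ≥ 1,

$$q_{2jS}(Q_n)^2\le 2N(\delta+4\tau),\qquad \tau:=q_S(P)+j^{-1/2}. \tag{4.2}$$

Let A and B be nonempty and 2jS-separated. Among the j disjoint annuli

$$\{x:2(i-1)S<d(x,A)\le 2iS\},\qquad 1\le i\le j,$$

choose one, Z, with ‖1_Zξ‖² ≤ 1/j. For its index i, let C = 𝒩_{(2i−1)S}(A). Then A ⊂ C and B ⊂ X∖C. Put ξ₁ = 1_Cξ and ξ₂ = ξ − ξ₁.

The commutator $[1_C,P]=1_CP1_{X\setminus C}-1_{X\setminus C}P1_C$ has norm at most 1. On vectors supported outside Z, its norm is at most q_S(P). Since

$$(1-P)\xi_1=[1_C,P]\xi=-(1-P)\xi_2,$$

we obtain ‖(1−P)ξ_l‖ ≤ τ for l = 1,2.

Let Y₁ = Y ∩ C and Y₂ = Y∖C. Then

$$\|1_{Y_l}\xi_l\|^2\le\|1_{Y_l}P\xi_l\|^2+2\tau\le(\Lambda+\kappa|Y_l|)\|\xi_l\|^2+2\tau .$$

Adding these inequalities gives ‖1_Yξ‖² ≤ Λ + κ|Y| max_l‖ξ_l‖² + 4τ. Comparing with (4.1) gives

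$$\kappa|Y|\min_l\|\xi_l\|^2\le\delta+4\tau.$$

As ‖1_AQₙ1_B‖ ≤ ‖ξ₁‖‖ξ₂‖, this proves (4.2).

The right side of (4.2) is as small as we like once S, j and n are large. The finitely many remaining Qₙ are compact, hence quasi-local. ∎

## 5. Proof of Theorem C

**(c) ⇒ (a).** Property A implies C\*_ql(X) = C\*_u(X) by [ŠZ].

**(b) ⇒ (c).** We adapt the proof of [O, Theorem A]. Suppose that π embeds the cone into C\*_u(X′). With ι(t) = t, the map θ(a) = π(ι⊗a) is a complete isometry on ∏ₙMₙ.

Apply Lemma 5 with pᵢ the distance to the operators of propagation at most i. It gives an R such that, for every n and every unitary w ∈ Mₙ, the operator θ(w) is within 1/2 of an operator of propagation at most R.

Choose n² unitaries w_g ∈ Mₙ that are orthogonal for the trace, and let c_g be the corresponding approximants. Since $\|n^{-2}\sum_g w_g\otimes\overline{w_g}\|=1$, we have

$$\Big\|n^{-2}\sum_g c_g\otimes\overline{w_g}\Big\|\ge\tfrac12 .$$

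On the other hand, each entry $n^{-2}\sum_g c_g(x,y)\overline{w_g}$ has Hilbert–Schmidt norm at most 3/(2√n). By the Schur test, the displayed norm is at most 3N_{X′}(R)/(2√n). This is a contradiction for large n.

The rest of the section proves **(a) ⇒ (b)**.

### 5.1. Weak expanders

We use the following consequence of Elek's theorem [E], in the form given in [FLZ, Proposition 2.2].

> If X fails property A, there are r,h > 0 and disjoint nonempty finite sets Vₙ ⊂ X such that |(𝒩_r(A) ∩ Vₙ)∖A| ≥ h|A| for every A ⊂ Vₙ of diameter at most n.

Make Vₙ a graph by joining distinct points at distance at most r. Let Δₙ be its Laplacian, let D = N(r), and put Kₙ = 1 − Δₙ/(2D). This is a symmetric stochastic matrix with spectrum in [0,1].

If supp v has diameter at most n, Cheeger's inequality gives ⟨Δₙv,v⟩ ≥ h²‖v‖²/(2D). For such v,

$$\|K_nv\|^2\le\langle K_nv,v\rangle\le\rho\|v\|^2,\qquad \rho:=1-\frac{h^2}{4D^2}\in(0,1).$$

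Iterating gives

$$\|K_n^\ell\delta_x\|^2\le\rho^\ell\qquad(n\ge2r\ell). \tag{5.1}$$

Fix β ∈ (ρ^{1/4},1). Let Eₙ be the spectral subspace of Kₙ for [β,1]. We regard elements of Eₙ⊗ℂᵏ as functions Vₙ → ℂᵏ.

### 5.2. A nonlinear colouring lemma

The next proof combines Maurey's random rounding with a local lemma argument over connected sets, as in [BL]. A related balancing statement for quadratic forms is proved by matrix discrepancy in [FLZ, Section 3].

**Lemma 6.** *Fix k ≥ 1, γ > 0 and a finite nonempty set Ω. Let 𝒢 be a finite nonempty family of Lipschitz functions g: ℂᵏ → [0,∞) with g(ty) = tg(y) for t ≥ 0. For all large n there is u: Vₙ → Ω such that*

$$\Big|\sum_{x\in V_n}\Big(1_{u(x)=\omega}-\frac1{|\Omega|}\Big)g(f(x))^2\Big|\le\gamma\|f\|^2$$

*for all ω ∈ Ω, g ∈ 𝒢 and f ∈ Eₙ⊗ℂᵏ.*

*Proof.* By rescaling, assume that every g is 1-Lipschitz. Identify ℂᵏ with ℝ^d, where d = 2k. Write ζₓ = 1_{u(x)=ω} − 1/|Ω| and Φ(y) = min{1, (g(y)−1)₊}, suppressing ω and g from the notation.

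The function Φ is 1-Lipschitz, takes values in [0,1] and vanishes on the unit ball. Direct integration gives

$$g(y)^2=4\int_0^\infty\Phi(y/t)\,t\,dt. \tag{5.2}$$

Let σ ∈ (0,1/4) and an integer ℓ ≥ 1 be parameters, and let n ≥ 2rℓ. Put

$$K=K_n^\ell,\quad L=\rho^{-\ell/2},\quad b=D^{2\ell},\quad \Gamma=b^2(2d+1)^2,\quad \Theta=\frac{\log(8e|\mathcal G||\Omega|b\Gamma)}{8\sigma}.$$

In this proof, distances are graph distances in Vₙ. Balls of radius 2ℓ have at most b points.

*Step 1: lattice-valued functions.* A *configuration* is a function z: Vₙ → Lℤ^d. Its *size* is s(z) = ‖z‖₁/L, where ‖·‖₁ sums the absolute values of all real coordinates. We find u such that, for all z, g and ω,

$$\Big|\sum_x\zeta_x\Phi(Kz(x))\Big|\le\sigma\sum_x\Phi(Kz(x))+\Theta\, s(z). \tag{5.3}$$

Split z along the 2ℓ-components of its support. The images of the parts under K have disjoint supports. It therefore suffices to treat *connected* configurations, meaning those with exactly one component.

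Choose the colours u(x) independently and uniformly. Let z be connected of size s, and put aₓ = Φ(Kz(x)) and a = Σₓaₓ. We may assume a > 0. Since Σaₓ² ≤ a, Hoeffding's inequality bounds the probability that (5.3) fails for given g and ω by

$$2\exp\big(-2(\sigma a+\Theta s)^2/a\big)\le2e^{-8\sigma\Theta s}.$$

So the event 𝓔_z that it fails for some g and ω has probability at most (4ebΓ)^{−s}. This event depends only on the colours in the ℓ-neighbourhood of supp z, which has at most bs points.

A given point x lies in that neighbourhood for at most Γ^s connected configurations of size s. To see this, regard z as s particles, each with a position and one of 2d types (a coordinate and a sign). Join particles at distance at most 2ℓ. Walk around a spanning tree, starting at a particle within ℓ of x. At each of the 2s−1 visits, record the position, and record either the type of a new particle or the word "old". There are at most b(2d+1) choices per visit, and the record determines z.

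Put y_z = (4bΓ)^{−s(z)}. Summing over the events 𝓔_{z′} that share a variable with 𝓔_z gives

$$\sum_{z'}y_{z'}\le bs\sum_{j\ge1}(4b)^{-j}\le s/3.$$

Hence y_z∏_{z′}(1−y_{z′}) ≥ y_z e^{−s} ≥ ℙ(𝓔_z). By the Lovász local lemma, any finite family of these events can be avoided. There are only finitely many colourings, so one colouring avoids them all. Fix it.

*Step 2: rounding.* Let f ∈ Eₙ⊗ℂᵏ have norm 1. Write f = Kw with ‖w‖² ≤ β^{−2ℓ}, and put α = σ/√d.

For t > 0, obtain w_t from w/t by setting to zero all real coordinates of absolute value less than α. Since K is stochastic, |Kw_t(x) − f(x)/t| ≤ σ for all x. Integrating coordinate by coordinate gives

$$\int_0^\infty\|w_t\|_1\,t\,dt=\|w\|^2/\alpha. \tag{5.4}$$

Round each real coordinate c of w_t independently to one of the two adjacent multiples of L, with mean c. The variance is at most L|c|. By (5.1), the resulting random configuration z satisfies

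$$\mathbb E\,s(z)=\|w_t\|_1/L,\qquad \mathbb E\|K(z-w_t)\|^2\le\rho^\ell L\|w_t\|_1=\|w_t\|_1/L .$$

For every x we have

$$|\Phi(Kz(x))-\Phi(f(x)/t)|\le2\sigma\,1_{|f(x)|\ge t/2}+\sigma^{-2}|K(z-w_t)(x)|^2 .$$

This is clear if |K(z−w_t)(x)| > σ. Otherwise the two arguments of Φ differ by at most 2σ, and both lie in the unit ball when |f(x)| < t/2.

Use this estimate on both sides of (5.3) and take expectations. We obtain

$$\Big|\sum_x\zeta_x\Phi(f(x)/t)\Big|\le\sigma\sum_x\Phi(f(x)/t)+4\sigma\,\#\{x:|f(x)|\ge t/2\}+(2\sigma^{-2}+\Theta)\frac{\|w_t\|_1}{L}.$$

Multiply by 4t and integrate, using (5.2) and (5.4):

$$\Big|\sum_x\zeta_x\,g(f(x))^2\Big|\le33\sigma+\frac{4(2\sigma^{-2}+\Theta)}{\alpha}\big(\rho^{1/2}\beta^{-2}\big)^\ell .$$

Take σ ≤ γ/66. Since Θ = O(ℓ) and ρ^{1/2}β^{−2} < 1, the last term is at most γ/2 for a large ℓ that does not depend on n or f. ∎

### 5.3. The embedding

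Fix k and 0 < δ ≤ 1/(2k²). Apply Lemma 6 with Ω = {±1}ᵏ, γ = 2^{−k}δ and the functions

$$g_{\omega,s}(y)=(|\omega\cdot y|-s|y|)_+,\qquad\omega\in\Omega,\quad s=0,1,\dots,k.$$

Define W: Eₙ⊗ℂᵏ → ℓ²(Vₙ) by Wf(x) = u(x)·f(x).

For uniformly random ω we have 𝔼|ω·y|² = |y|² and 𝔼|ω·y|⁴ ≤ 3|y|⁴. Hence 𝔼 g_{ω,s}(y)² ≤ 3|y|²/s² for s ≥ 1. Summing the conclusion of Lemma 6 over ω gives

$$\|W^*W-1\|\le\delta,\qquad \big\|(|Wf|-s|f|)_+\big\|^2\le\frac4{s^2}\|f\|^2\quad(1\le s\le k).$$

The second inequality is trivial for s > k. Therefore

$$\|1_AWf\|\le s\|1_Af\|+\frac2s\|f\|\qquad(A\subset X,\ s=1,2,\dots). \tag{5.5}$$

This estimate does not depend on k. It replaces the estimate for random subspaces in [O].

Enumerate (ℚ∩(0,1]) × {1,2,…} as (tᵢ,kᵢ), i ≥ 1. Construct Wᵢ as above, with k = kᵢ and δ = 1/(2ikᵢ²), on distinct sets V_{nᵢ}. The isometries Jᵢ = Wᵢ(Wᵢ\*Wᵢ)^{−1/2} satisfy ‖Jᵢ − Wᵢ‖ → 0.

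Put Sᵢ = tᵢ(K_{nᵢ} − β)₊/(1−β). This is a positive contraction with range in E_{nᵢ}. Define a \*-homomorphism on C₀((0,1]) ⊗ ∏ₖMₖ by

$$\pi(F\otimes a)=\bigoplus_iJ_i\big(F(S_i)\otimes a_{k_i}\big)J_i^*,$$

where F(0) = 0. The constant function is an eigenvector of Sᵢ with eigenvalue tᵢ. So π contains every evaluation at (tᵢ,kᵢ) as a subrepresentation, and π is injective.

It remains to show that π(F⊗a) is quasi-local. By linearity we may assume ‖a‖ ≤ 1 and F = ψ² with 0 ≤ ψ ≤ 1. Replacing each Jᵢ by Wᵢ changes the operator by a compact one. The i-th block then becomes

$$T_i(1\otimes a_{k_i})T_i^*,\qquad T_i:=W_i(\psi(S_i)\otimes1):\ell^2(V_{n_i};\mathbb C^{k_i})\to\ell^2(V_{n_i}),$$

and ‖Tᵢ‖ ≤ 2.

The operators ψ(Sᵢ) are obtained from K_{nᵢ} by a bounded equicontinuous family of functions. Polynomial approximation therefore gives ε_R := supᵢ q_R(ψ(Sᵢ)) → 0. By (5.5),

$$\|1_AT_i1_C\|\le s\varepsilon_R+2/s\qquad\text{for }R\text{-separated }A,C.$$

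Let A and B be 2R-separated, and put C = 𝒩_R(B). The pairs (A, C) and (B, X∖C) are both R-separated. Since 1_C commutes with 1⊗a_{kᵢ},

$$\|1_AT_i(1\otimes a_{k_i})T_i^*1_B\|\le2\|1_AT_i1_C\|+2\|1_BT_i1_{X\setminus C}\|\le4\Big(s\varepsilon_R+\frac2s\Big).$$

Choosing s large and then R large makes this small, uniformly in i. Theorem C is proved. ∎

## 6. Application to essential spectra

Let G be an infinite connected graph of bounded degree, with its path metric. Let H = Δ + v, where v is a bounded real potential.

An operator H′ = Δ + v′ on a connected rooted graph (G′,o) is a *limit operator* of H (an ℛ-limit in [BDE]) if there are xₙ → ∞ with the following property. For every radius, the rooted balls around xₙ are eventually isomorphic to the ball around o, and the potentials converge under these isomorphisms.

Every sequence xₙ → ∞ has a subsequence that defines a limit operator. Along it, polynomial approximation gives

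$$\langle f(H)\delta_{x_n},\delta_{x_n}\rangle\to\langle f(H')\delta_o,\delta_o\rangle\qquad(f\in C(\mathbb R)). \tag{6.1}$$

Let Σ(H) be the closure of the union of the spectra of all limit operators. Then Σ(H) ⊂ σ_ess(H), and the inclusion can be strict [BDE]. We can now say exactly when an isolated part of the essential spectrum can be missed.

**Corollary D.** *G contains no expanders if and only if, for every bounded real v, every nonempty relatively clopen subset of σ_ess(H) meets Σ(H).*

*Proof.* Suppose that a nonempty clopen set I ⊂ σ_ess(H) misses Σ(H). The spectrum outside σ_ess(H) is countable, so there is a clopen set I′ ⊂ σ(H) with I′ ∩ σ_ess(H) = I.

Choose a continuous f equal to 1_{I′} on σ(H). Then f(H) is an infinite-rank projection in C\*_u(G), and f(H′) = 0 for every limit operator H′. By (6.1), f(H) is a ghost. By Theorem A, G contains expanders.

Conversely, let Vₙ be disjoint (R,h)-expanders with |Vₙ| → ∞. Passing to a subsequence, we may assume that the sets Uₙ = 𝒩_R(Vₙ) are pairwise 1-separated.

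The induced subgraphs on Uₙ have a uniform spectral gap γ > 0. Indeed, points of Vₙ at distance at most R are joined inside Uₙ by paths of length at most R, and every point of Uₙ is joined to Vₙ by such a path. Each edge lies on boundedly many of these paths. So the Poincaré inequality for Vₙ transfers to Uₙ.

Let U = ⋃Uₙ, and let Δ_U be the Laplacian of the induced subgraph. The projection P onto ker Δ_U is a non-compact ghost in C\*_u(G).

Define v_t = t outside U. For x ∈ U, let v_t(x) be minus the number of neighbours of x outside U. Then H_t = Δ + v_t compresses to Δ_U on ℓ²(U). By the Schur complement formula,

$$(H_t-z)^{-1}\to(\Delta_U-z)^{-1}\oplus0\qquad(t\to\infty)$$

in norm, uniformly on the circle |z| = γ/2.

For large t, the points ±γ/2 therefore lie outside σ(H_t), and the spectral projection P_t for (−γ/2,γ/2) satisfies ‖P_t − P‖ < 1. So P_t is unitarily equivalent to P in C\*_u(G). Ghosts form an ideal, so P_t is a non-compact ghost.

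The set I = σ_ess(H_t) ∩ (−γ/2,γ/2) is thus nonempty and clopen. Write P_t = f(H_t) with f continuous and nonnegative. Any vertex of a limit graph can serve as its root, so (6.1) shows that f(H′) has zero diagonal for every limit operator H′. Hence f(H′) = 0. Thus f vanishes on Σ(H_t), while f = 1 on I. ∎
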